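# A short proof of the error exponent theorem for asynchronous multiple access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csiszár, Farkas and Kói proved that a single pair of constant composition codebooks, decoded by maximum empirical multi-information, achieves an explicit error exponent for every two-sender discrete memoryless channel and every delay. We give a short proof of their theorem, including its continuity and convexity assertions. Repeated codewords, the main obstacle, are handled by sorting the codewords by multiplicity and applying the chain rule for entropy. A single coupling handles all the continuity questions. The vanishing term in the exponent improves from $O(n^{-1/5}\log n)$ to $O(n^{-1/2}\log^{3/2}n)$.

## 1. Previous work and what is new

Liu and Hughes [2] obtained universal error exponents for the synchronous multiple access channel. Farkas and Kói obtained asynchronous exponents, first allowing each sender several codebooks and then, in [3], only one. The complete result is the main theorem of Csiszár, Farkas and Kói [1, Theorem 5]. It underlies their numerical demonstration that a deliberate delay can outperform synchronism. All references to [1] use its arXiv version.

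The only complete proof I know is the one in [1]. It has two hard parts.

* **Repetitions.** A codeword may occur several times among the transmitted and decoded messages, which destroys independence in random coding. Appendix A of [1] introduces partially erased message sequences and repetition patterns, proves an auxiliary packing lemma for them, and then runs an induction. Farkas's later work on trellis codes [4] uses the same induction.
* **Uniformity.** Pieces of codewords have only approximately the prescribed composition, and the resulting loss must be small uniformly in the channel. This and the continuity of the exponent occupy Appendix B of [1].

The proof below keeps the model, decoder, rate range and exponent of [1]. It differs in three ways.

1. We require one inequality of the random code, and that inequality involves only sets of *distinct* codewords. A configuration with repetitions is bounded, deterministically, by a product over such sets (Lemma 2). There is no induction and there are no repetition patterns.
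2. The error analysis is one exponential moment bound (Lemma 3). It needs no enumeration of subtype sequences and no second argument for reducible error patterns.
3. One use of data processing (Lemma 4) corrects the compositions and also gives continuity in all parameters at once.

The entropy inequality inside Lemma 2 is due to Balister and Bollobás [5, Section 4]. We prove it in full, by the chain rule argument that Llewellyn and Radhakrishnan gave for Shearer's inequality. From [1] we keep the random selection of balanced words, the use of two bounds (with and without the competing codewords), the correction of one run of errors, and the convexity argument. Apart from textbook facts on entropy, types and couplings, the only result we import is Hoeffding's inequality.

## 2. The theorem

Logarithms are to base 2, $|t|^+=\max(t,0)$, and $\|\cdot\|$ is total variation distance (half the $\ell_1$ distance). Relative entropy is written $\mathrm{KL}$, and $0\cdot\infty=0$.

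A channel is a stochastic matrix $W:\mathcal X\times\mathcal Y\to\mathcal Z$ on finite alphabets. We write $(\mu\times\nu)\circ W$ for the distribution $\mu(x)\nu(y)W(z|x,y)$. For a distribution $V$ on $\mathcal X\times\mathcal Y\times\mathcal Z$, put
$$
\begin{aligned}
I^1_V&=H_V(X)-H_V(X|YZ),\\
I^2_V&=H_V(Y)-H_V(Y|XZ),\\
I^{12}_V&=H_V(X)+H_V(Y)-H_V(XY|Z).
\end{aligned}\tag{1}
$$

**Codes.** Fix integers $n,K\ge2$, types $P^X,P^Y$ of length $n$, and rates $R_1,R_2\ge0$. Let $N_u=\lfloor 2^{nR_u}\rfloor$. A *code* gives sender 1 a list of $N_1+1$ distinct words of type $P^X$, namely $N_1$ codewords and one synchronization word. It gives sender 2 a similar list of $N_2+1$ words of type $P^Y$.

**Delays.** Write a delay $0\le D<nK$ as $D=(l-1)n+d$ with $0\le d<n$, and put $\alpha=d/n$. The decoding window has length $nK$. It is cut into *intervals* $k=1,\dots,2K$, of length $n_k=n-d$ for odd $k$ and $n_k=d$ for even $k$. Empty intervals contribute zero to all sums, so $d=0$ needs no separate treatment.

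*Slot* $s$ consists of interval $s$ followed by interval $s+1$, with indices modulo $2K$. Odd slots carry words of sender 1, and even slots carry words of sender 2. Thus interval $k$ lies in slots $k-1$ and $k$, one for each sender.

Slots $2l-1$ and $2K$ carry the synchronization words. The others, the *data slots*, carry independent uniformly chosen codewords. Let $m=(m_s)_{s=1}^{2K}$ be the vector of labels of the transmitted words, and let $\mathbf z\in\mathcal Z^{nK}$ be the output of the memoryless channel $W$.

**Decoder.** Let $V_k(m,\mathbf z)$ be the joint type, on interval $k$, of the two inputs determined by $m$ and of $\mathbf z$. The decoder knows $D$ but not $W$. It outputs a message vector $\hat m$ maximizing
$$\sum_k n_k I^{12}_{V_k(\hat m,\mathbf z)},$$
with ties broken by any fixed rule. Put $P_e^D=\Pr(\hat m\ne m)$.

**Exponents.** A *run* is a set $A=\{k_0,\dots,k_0+L-1\}$ of $L\ge1$ consecutive data slots. The positions of the synchronization words force
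$$L\le M:=2\max(l-1,K-l).$$
Let $j\in\{1,2\}$ be the sender of slot $k_0$. The run covers the intervals in $S=\{k_0,\dots,k_0+L\}$. For $k\in S$, let $i(k)\in\{1,2,12\}$ list the senders whose slot containing interval $k$ belongs to $A$. The numbers $\beta_i=\sum_{k\in S:\,i(k)=i}n_k/n$ are as follows.

| | $\beta_1$ | $\beta_2$ | $\beta_{12}$ |
|---|---|---|---|
| $L$ odd, $j=1$ | $1$ | $0$ | $(L-1)/2$ |
| $L$ odd, $j=2$ | $0$ | $1$ | $(L-1)/2$ |
| $L$ even, $j=1$ | $1-\alpha$ | $1-\alpha$ | $L/2-1+\alpha$ |
| $L$ even, $j=2$ | $\alpha$ | $\alpha$ | $L/2-\alpha$ |

With $R_{12}=R_1+R_2$, put $\rho=\sum_i\beta_iR_i$. Then $\rho=L_1R_1+L_2R_2$, where $L_u$ is the number of slots of sender $u$ in $A$. In particular, $\rho$ does not depend on $\alpha$.

Let $P=(P^X\times P^Y)\circ W$. Let $\mathcal P^*$ be the set of distributions on $\mathcal X\times\mathcal Y\times\mathcal Z$ with $X$-marginal $P^X$ and $Y$-marginal $P^Y$. Define
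$$
E^\alpha(L,j)=\min_{Q_1,Q_2,Q_{12}\in\mathcal P^*}\Big[\sum_i\beta_i\,\mathrm{KL}(Q_i\|P)+\Big|\sum_i\beta_iI^i_{Q_i}-\rho\Big|^+\Big]\tag{2}
$$
and $E^{\alpha,M}=\min_{L\le M,\;j\in\{1,2\}}E^\alpha(L,j)$. These definitions make sense for all $\alpha\in[0,1]$ and all distributions $P^X,P^Y$. The minimum in (2) is attained, by compactness and lower semicontinuity.

Let $\mathcal E_A$ be the event that every slot of $A$ is decoded wrongly and the two slots adjacent to $A$ are decoded correctly.

**Theorem.** Let $q=\max(|\mathcal X|,|\mathcal Y|)$ and $\delta_n=3q(\log n)/n$.

**(a)** Suppose $R_1\le H(P^X)-\delta_n$ and $R_2\le H(P^Y)-\delta_n$. Then there is a code such that, for every channel $W$, every delay $D$ and every run $A$,
$$
\Pr(\mathcal E_A)\le 2^{-n(E^\alpha(L,j)-\gamma_n)}
\qquad\text{and}\qquad
P_e^D\le2^{-n(E^{\alpha,M}-\gamma_n)}.
$$
Here $\gamma_n=Cn^{-1/2}(\log n)^{3/2}$, and $C$ depends only on $K$ and the alphabet sizes.

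**(b)** Each $E^\alpha(L,j)$, and hence $E^{\alpha,M}$, is uniformly continuous in $(\alpha,P^X,P^Y,R_1,R_2,W)$.

**(c)** For fixed $\alpha,P^X,P^Y$, each $E^\alpha(L,j)$ is jointly convex in $(R_1,R_2,W)$.

An "irreducible error pattern" of [1] occurs when the set of wrongly decoded slots is exactly a given run $A$. That event is contained in $\mathcal E_A$, so the theorem contains all of [1, Theorem 5].

## 3. Notation for the proof

We write $f\lesssim g$ if $f\le(n+1)^cg$. The constant $c$, and all constants in $O(\cdot)$, depend only on $K$ and the alphabet sizes.

For sequences of a common length $t$, let $\mathsf H(\cdot)$ be $t$ times the entropy of their joint type, and define $\mathsf H(\cdot|\cdot)$ likewise. Up to the factor $t$, these are Shannon entropies of the letters at a uniformly random position, so the usual rules apply. For every $\mathbf b\in\mathcal B^t$,
$$
\sum_{\mathbf a\in\mathcal A^t}2^{-\mathsf H(\mathbf a|\mathbf b)}\le(t+1)^{|\mathcal A||\mathcal B|}.\tag{3}
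$$
Indeed, the right side bounds the number of joint types, and each joint type is shared by at most $2^{\mathsf H(\mathbf a|\mathbf b)}$ sequences $\mathbf a$ [6, Chapter 2]. The case $|\mathcal B|=1$ is the unconditional version.

Give the $N_1+N_2+2$ words of a code distinct labels $w$. Put $\pi(w)=1/N_u$ for a codeword of sender $u$, and $\pi(w)=1$ for a synchronization word. Then $\Pr(m)=\prod_s\pi(m_s)$. For a set $U$ of labels, put $\pi(U)=\prod_{w\in U}\pi(w)$.

Given $d$, split each word into an *odd part* of length $n-d$ and an *even part* of length $d$. The odd part is the prefix for sender 1 and the suffix for sender 2. **In whichever slot a word is sent, its odd part fills an odd interval and its even part fills an even interval.**

We write $\mathsf H_k$ for $\mathsf H$ with each label in the argument standing for the part of its word that has the parity of $k$. All these parts have length $n_k$. So for any set $U$ of labels we can define
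$$
\mathsf I_k(U)=\sum_{w\in U}\mathsf H_k(w)-\mathsf H_k(U),\qquad g_d(U)=\pi(U)\,2^{\mathsf I_1(U)+\mathsf I_2(U)},
$$
with $g_d(\emptyset)=1$.

## 4. The code

Put $\tau=\sqrt{n\ln(qn)}$. Call a word of type $\mu$ *balanced* if, for every $t\le n$, each letter $x$ occurs between $t\mu(x)-\tau$ and $t\mu(x)+\tau$ times in its prefix of length $t$. The same then holds for its suffixes.

**Lemma 1.** Under the hypothesis of (a), there is a code of balanced words such that
$$G:=\sum_{d=0}^{n-1}\ \sum_{|U|\le4K}g_d(U)\lesssim1.$$

*Proof.* The hypothesis forces $q\ge2$. Take a uniformly random word of a given type. By Hoeffding's inequality for sampling without replacement [7, Theorems 1 and 4], it violates the balance condition for a given pair $(t,x)$ with probability at most $2e^{-2\tau^2/t}\le2(qn)^{-2}$. There are at most $qn$ pairs and $qn\ge4$, so at least half the words of each type are balanced. The set $T$ of balanced words of type $P^X$ therefore satisfies
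$$
|T|\ge\tfrac12(n+1)^{-q}2^{nH(P^X)}\ge\tfrac12\Big(\frac{n^3}{n+1}\Big)^qN_1\ge N_1+1 .
$$
Draw the words of sender 1 from $T$ uniformly without replacement. Independently, do the analogous thing for sender 2.

Any $t$ given labels of sender 1 receive prescribed words with probability at most $\big(t!\binom{|T|}{t}\big)^{-1}\le(e/|T|)^t$, and similarly for sender 2. Fix $d$ and a set $U$ of at most $4K$ labels. Each possible assignment $(\mathbf c_w)_{w\in U}$ of words then has probability
$$
\lesssim\prod_{w\in U}2^{-\mathsf H(\mathbf c_w)}\le\prod_{w\in U}2^{-\mathsf H_1(w)-\mathsf H_2(w)},
$$
where the last step is concavity of entropy. Hence
$$
\mathbb E\,2^{\mathsf I_1(U)+\mathsf I_2(U)}\lesssim\sum_{(\mathbf c_w)_{w\in U}}2^{-\mathsf H_1(U)}\,2^{-\mathsf H_2(U)}\lesssim1 .
$$
For the last bound, extend the sum to words of all types. It factors into a sum over the odd parts and a sum over the even parts. Inequality (3) applies to each, with an alphabet of size at most $q^{4K}$.

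Finally, $\sum_U\pi(U)=\prod_w(1+\pi(w))\le e^4$. So $\mathbb E\,G\lesssim1$, and some code has $G\le\mathbb E\,G$. ∎

Fix this code. It depends on neither $W$ nor $D$. From now on, fix an arbitrary delay $D$, and write $\mathbf z_k$ for the part of $\mathbf z$ in interval $k$.

## 5. Repeated codewords

An *array* $F$ assigns to each slot $s$ a set $F_s$ of one or two labels of that slot's sender. A label may be used in several slots. Let $B_k=F_{k-1}\cup F_k$ be the set of labels present in interval $k$. Define
$$
\omega(F,\mathbf z)=\prod_s\pi(F_s)\ \prod_k2^{\mathsf I_k(B_k)-\mathsf H_k(\mathbf z_k|B_k)} .
$$

**Lemma 2.** $\sum_{F,\mathbf z}\omega(F,\mathbf z)\lesssim1$.

*Proof.* Fix $F$. Let $r(w)\le K$ be the number of slots $s$ with $w\in F_s$, and put
$$U_h=\{w:r(w)\ge h\},\qquad h=1,\dots,K.$$
Each $U_h$ has at most $4K$ elements. Order the labels by nonincreasing $r(w)$, so that each $U_h$ is an initial segment.

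Fix a parity $p\in\{1,2\}$ and put $f(w)=\mathsf H_p(w\mid\text{all earlier labels})$. By the chain rule, and because conditioning reduces entropy, every set $B$ of labels satisfies $\mathsf H_p(B)\ge\sum_{w\in B}f(w)$. Equality holds for initial segments.

Each slot contains exactly one interval of parity $p$, and different slots of one sender share no interval. So $w$ lies in $B_k$ for exactly $r(w)$ indices $k$ of parity $p$. Consequently
$$
\sum_{k\equiv p\ (\mathrm{mod}\ 2)}\mathsf H_k(B_k)\ \ge\ \sum_wr(w)f(w)\ =\ \sum_{h=1}^K\mathsf H_p(U_h).\tag{4}
$$
It follows that
$$
\prod_s\pi(F_s)\prod_k2^{\mathsf I_k(B_k)}\ \le\ \prod_{h=1}^Kg_d(U_h).\tag{5}
$$
Indeed, the factor $\pi(w)2^{\mathsf H_1(w)+\mathsf H_2(w)}$ occurs $r(w)$ times on each side, and (4) compares the remaining factors.

By (3) and (5), $\sum_{\mathbf z}\omega(F,\mathbf z)\lesssim\prod_hg_d(U_h)$. Since every $F_s$ is a subset of $U_1$, at most $2^{8K^2}$ arrays give the same tuple $(U_1,\dots,U_K)$. Summing over $F$ gives
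$$\sum_{F,\mathbf z}\omega(F,\mathbf z)\lesssim 2^{8K^2}G^K\lesssim1.\qquad ∎$$

## 6. An exponential moment bound

For a distribution $V$ on $\mathcal X\times\mathcal Y\times\mathcal Z$ with marginals $V^X,V^Y$, put
$$
\Delta_W(V)=\mathrm{KL}\big(V\,\|\,(V^X\times V^Y)\circ W\big)=I_V(X;Y)-H_V(Z|XY)-\mathbb E_V\log W(Z|X,Y).\tag{6}
$$
For $V\in\mathcal P^*$ this equals $\mathrm{KL}(V\|P)$.

Fix a channel $W$ and a run $A$. We consider only outcomes $(m,\mathbf z)$ of positive probability. Write $V_k=V_k(m,\mathbf z)$, and define the finite random variables
$$
a=\sum_{k=1}^{2K}n_k\Delta_W(V_k),\qquad b=\sum_{k\in S}n_kI^{i(k)}_{V_k}-n\rho .
$$

**Lemma 3.** $\mathbb E\big[\mathbf 1_{\mathcal E_A}\,2^{a+|b|^+}\big]\lesssim1$.

*Proof.* Take $(m,\mathbf z)\in\mathcal E_A$, let $\hat m$ be the decoder's output, and write $\hat V_k=V_k(\hat m,\mathbf z)$. Let $F$ be the array with $F_s=\{m_s\}$, so that $B_k=\{m_{k-1},m_k\}$. By (6), the channel cancels from the following product:
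$$
\Pr(m,\mathbf z)\,2^a=\omega(F,\mathbf z).\tag{7}
$$

Let $F'$ be obtained from $F$ by adding $\hat m_s$ to $F_s$ for every $s\in A$. This multiplies $\prod_s\pi(F_s)$ by at least $2^{-n\rho}$ and leaves the intervals outside $S$ unchanged. For $k\in S$, it adds to $B_k$ a set $J_k$ of one or two new labels. The exponent $\mathsf I_k(B_k)-\mathsf H_k(\mathbf z_k|B_k)$ then increases by
$$
\sum_{w\in J_k}\mathsf H_k(w)-\mathsf H_k(J_k\mid B_k,\mathbf z_k)\ \ge\ n_kI^{i(k)}_{\hat V_k}.
$$
To see the inequality, note from (1) that the right side is the same expression with less conditioning. It conditions only on $\mathbf z_k$ and, when $|J_k|=1$, on the other sender's decoded word. That word is in a slot adjacent to $A$, so it is correct and its label belongs to $B_k$. Thus
$$
\log\frac{\omega(F',\mathbf z)}{\omega(F,\mathbf z)}\ge\sum_{k\in S}n_kI^{i(k)}_{\hat V_k}-n\rho .\tag{8}
$$

Now consider the message vector that equals $m$ on $A$ and $\hat m$ elsewhere. Its joint types are $V_k$ for $k\in S$ and $\hat V_k$ for $k\notin S$. Its decoding score is at most that of $\hat m$, so
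$$
0\le\sum_{k\in S}n_k\big(I^{12}_{\hat V_k}-I^{12}_{V_k}\big)=\sum_{k\in S}n_k\big(I^{i(k)}_{\hat V_k}-I^{i(k)}_{V_k}\big).\tag{9}
$$
The equality holds term by term. If $i(k)=1$, then $V_k$ and $\hat V_k$ have the same $YZ$-marginal, and $I^{12}_V=I^1_V+I_V(Y;Z)$. The case $i(k)=2$ is symmetric.

By (8) and (9), $\omega(F',\mathbf z)\ge2^b\omega(F,\mathbf z)$. Together with (7) and $2^{|b|^+}\le1+2^b$, this gives
$$
\Pr(m,\mathbf z)\,2^{a+|b|^+}\le\omega(F,\mathbf z)+\omega(F',\mathbf z).
$$
The array $F$ determines $m$, and $F'$ leaves at most $2^{2K}$ possibilities for $m$. Sum over $(m,\mathbf z)\in\mathcal E_A$ and apply Lemma 2. ∎

## 7. Changing the marginals and the channel

**Lemma 4.** Let $\Delta_W(V)<\infty$, and let $\mu,\nu$ be distributions on $\mathcal X,\mathcal Y$. Let $W'$ be a channel with $\|W(\cdot|x,y)-W'(\cdot|x,y)\|\le\eta<1$ for all $x,y$. Then there is a distribution $V'$ with $X$-marginal $\mu$ and $Y$-marginal $\nu$ such that $\Delta_{W'}(V')\le\Delta_W(V)$ and
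$$
\|V'-V\|\le\|V^X-\mu\|+\|V^Y-\nu\|+\frac{\Delta_W(V)+1}{\log(1/\eta)} .
$$
The last term is read as $0$ when $\eta=0$.

*Proof.* A maximal coupling of distributions $\sigma,\sigma'$ gives a Markov kernel that sends $\sigma$ to $\sigma'$ and moves a $\sigma$-distributed point with probability $\|\sigma-\sigma'\|$. Given $(x,y,z)$, apply three such kernels independently:

* the kernel for $V^X\to\mu$ to $x$, obtaining $x'$;
* the kernel for $V^Y\to\nu$ to $y$, obtaining $y'$;
* the kernel for $W(\cdot|x,y)\to W'(\cdot|x,y)$ to $z$, obtaining $z''$.

If $(x',y')=(x,y)$, put $z'=z''$. Otherwise draw $z'$ afresh from $W'(\cdot|x',y')$. Let $V'$ be the law of $(x',y',z')$ when $(x,y,z)\sim V$. It has the required marginals.

Suppose instead that $(x,y,z)$ has the reference law $(V^X\times V^Y)\circ W$. Then $(x',y')\sim\mu\times\nu$. Given $(x,y,x',y')$, the law of $z'$ is $W'(\cdot|x',y')$ in both cases. So the output law is $(\mu\times\nu)\circ W'$, and data processing gives $\Delta_{W'}(V')\le\Delta_W(V)$.

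Let $\theta$ be the probability that $z''\ne z$ when the input law is $V$. By a union bound,
$$\|V'-V\|\le\|V^X-\mu\|+\|V^Y-\nu\|+\theta.$$
Under the reference law, the event $z''\ne z$ has probability at most $\eta$. Data processing applied to its indicator gives $\Delta_W(V)\ge\theta\log(1/\eta)-1$, and forces $\theta=0$ if $\eta=0$. ∎

## 8. Proof of the theorem

**Part (c).** On $\mathcal P^*$ the entropies $H(X)$ and $H(Y)$ are constant, and conditional entropy is concave. So by (1), each $I^i$ is convex on $\mathcal P^*$. Also, $\mathrm{KL}$ is jointly convex, $P$ is linear in $W$, and $|\cdot|^+$ is convex and nondecreasing. The bracket in (2) is therefore jointly convex in $(Q_1,Q_2,Q_{12},R_1,R_2,W)$. Minimizing over the convex set $(\mathcal P^*)^3$ preserves convexity in the remaining variables.

**Part (a).** We bound $a+|b|^+$ from below at every outcome. First, all distributions $V,V'$ satisfy
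$$
|I^i_V-I^i_{V'}|=O\big((\|V-V'\|+1/n)\log n\big),\tag{10}
$$
because $-t\log t$ is $O(n^{-1}\log n)$ on $[0,1/n]$ and has derivative $O(\log n)$ on $[1/n,1]$.

Let $k\in S$ with $n_k>0$. The inputs in interval $k$ are prefixes or suffixes of balanced words, so
$$\|V_k^X-P^X\|+\|V_k^Y-P^Y\|\le q\tau/n_k.$$
Lemma 4 with $W'=W$, followed by (10), gives $V_k'\in\mathcal P^*$ with
$$
\mathrm{KL}(V'_k\|P)\le\Delta_W(V_k),\qquad n_k\big|I^{i(k)}_{V'_k}-I^{i(k)}_{V_k}\big|=O(\tau\log n).
$$
The terms of $a$ with $k\notin S$ are nonnegative. Hence
$$
\begin{aligned}
a+|b|^+&\ge\sum_{k\in S}n_k\,\mathrm{KL}(V'_k\|P)+\Big|\sum_{k\in S}n_kI^{i(k)}_{V'_k}-n\rho\Big|^+-O(\tau\log n)\\
&\ge nE^\alpha(L,j)-O(\tau\log n).
\end{aligned}
$$
The last step is Jensen's inequality. In (2), take $Q_i$ to be the $n_k$-weighted average of the $V'_k$ with $i(k)=i$, or $Q_i=P$ if $\beta_i=0$.

Lemma 3 now yields
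$$\Pr(\mathcal E_A)\le2^{-nE^\alpha(L,j)+O(\tau\log n)}.$$
Since $\tau\log n=O(n^{1/2}\log^{3/2}n)$, this is the first bound.

If $\hat m\ne m$, take a maximal run $A$ of wrongly decoded slots. Then $\mathcal E_A$ occurs and $|A|\le M$. There are at most $4K^2$ runs, so a union bound gives the bound on $P_e^D$, after enlarging $C$.

**Part (b).** Put $c_0=\log(|\mathcal X||\mathcal Y|)$, so that $0\le I^i_V\le c_0$ for every $V$. Suppose $\mathrm{KL}(Q_i\|P)>c_0$. Replacing $Q_i$ by $P$ lowers the first sum in (2) by at least $\beta_ic_0$ and raises the second term by at most $\beta_ic_0$. So (2) has a minimizer with $\mathrm{KL}(Q_i\|P)\le c_0$ for all three $i$. Call the minimum $E$.

Take a second tuple of parameters, marked by primes, with exponent $E'$ for the same $L$ and $j$. Suppose that $\alpha$, the two rates, the two input distributions and every row of the channel each change by at most $\eta<1$. Lemma 4 gives distributions $Q'_i$, feasible for the primed problem, with
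$$
\mathrm{KL}(Q'_i\|P')\le\mathrm{KL}(Q_i\|P)\le c_0,\qquad\|Q'_i-Q_i\|\le2\eta+\frac{c_0+1}{\log(1/\eta)} .
$$
We also have $|\beta'_i-\beta_i|\le\eta$, $\ \sum_i\beta_i\le L$ and $|\rho'-\rho|\le L\eta$. Substituting the $Q'_i$ into the primed version of (2) gives
$$
E'\le E+(6c_0+L)\eta+L\max_i\big|I^i_{Q'_i}-I^i_{Q_i}\big| .
$$
Each $I^i$ is uniformly continuous on the simplex. Hence $E'\le E+\varepsilon(\eta)$ for a function $\varepsilon$ that depends only on $L$ and the alphabet sizes and tends to $0$ as $\eta\to0$. Exchanging the two tuples gives $|E'-E|\le\varepsilon(\eta)$.

Finally, $E^{\alpha,M}$ is a minimum of finitely many uniformly continuous functions, so it is uniformly continuous too. ∎
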